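\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\kernel}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\res}{Res}

\begin{document}

\title{Limits of Hodge structures in several variables:\\
the optimal sector of complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a proper semistable morphism from a K\"ahler manifold, Fujisawa proved that the weight filtration on the $n$-th relative log de Rham cohomology is the monodromy weight filtration of $\sum c_jN_j$ for all positive real $c_j$. We prove that this theorem and its relative version hold for all complex $c_j$ in an open sector of angle $4\pi/(n+3)$. For every odd $n$, a projective semistable degeneration over a bidisc shows that this angle is optimal. We also obtain a wider sector for high powers of the operator, and an optimal bound in each single variable which depends only on the number of branches of the corresponding divisor.
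\end{abstract}

\section{Introduction}

\begin{para}\label{setting}
Let $X$ be a K\"ahler manifold and $f:X\to Y=\Delta^k\times S$ a proper morphism, semistable along $\{t_1\cdots t_k=0\}$. Thus $f$ is locally a product of a smooth morphism and of morphisms $(x_1,\dots,x_r)\mapsto x_1\cdots x_r$. Put $D_j=\{f^*t_j=0\}$ and $D=\sum D_j$. For $I\subset\{1,\dots,k\}$, put $Y[I]=\bigcap_{j\in I}\{t_j=0\}$.

In \cite{F1}, Fujisawa constructs a complex $sB_I(f)$ whose direct image $\cH^n_I=R^n(f_I)_*sB_I(f)$ is the restriction of $R^nf_*\Omega_{X/Y}(\log D)$ to $Y[I]$. It carries filtrations $L(J)$ for $J\subset I$, defined by orders of poles, and commuting nilpotent endomorphisms $N_j$ for $j\in I$, the negatives of the residues of the Gauss--Manin connection. For $K\subset J\subset I$ and $c\in\bC^{J\setminus K}$, the operator $N(c)=\sum c_jN_j$ induces morphisms
\begin{equation}\label{map}
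N(c)^l:\ \gr^{L(J)}_{m+l}\gr^{L(K)}_m\cH^n_I\longrightarrow
\gr^{L(J)}_{m-l}\gr^{L(K)}_m\cH^n_I\qquad(l\ge0).
\end{equation}
The question studied here is for which $c$ these are isomorphisms.
\end{para}

\begin{para}
The main result of \cite{F1}, its Theorem 9.3, says that they are isomorphisms when all $c_j$ are positive real numbers. It extends the one-variable theory begun by Steenbrink \cite{St}, and realizes geometrically the filtrations of Schmid \cite{Sc} and Cattani--Kaplan \cite{CK}. Later work has enlarged the class of morphisms: Fujisawa \cite{F2} and Fujisawa--Nakayama \cite{FN} treat projective semistable log smooth degenerations with no ambient smooth family. For abstract Lefschetz modules, products of different positive combinations are treated in \cite{CKS} and \cite{Ca}, and operators on the boundary of the cone in \cite{Hu} and \cite{LZ}. The coefficients in these theorems are real.
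\end{para}

\begin{para}
Our main result, Theorem \ref{main}, states that \eqref{map} is an isomorphism for every $l$ as soon as the $c_j$ lie in an open sector of angle
\[
\frac{4\pi}{n-|m|+3}.
\]
In particular, $L(J)$ is the monodromy weight filtration of $\sum_{j\in J}c_jN_j$ throughout any open sector of angle $4\pi/(n+3)$. This angle depends neither on the number of variables nor on the rank of $\cH^n_I$.

The theorem has two further parts. When $n-|m|-l$ is bounded, it gives a sector of angle of order $(n-|m|)^{-1/2}$. When at most $r$ components of $D_j$ pass through any point and the other coefficients are positive, it allows $|\arg c_j|<2\pi/r$ in every degree.
\end{para}

\begin{para}
Theorem \ref{optimal} shows that the angle $4\pi/(n+3)$ is optimal for every odd $n$, and that $2\pi/r$ is optimal for every $r\ge2$, already for projective $f$. For odd $n$ it also determines exactly the set of $c\in\bC^k$ which work for all Hodge--Lefschetz modules of level at most $n$. For even $n$ we do not determine the optimal angle; we prove that it lies between $4\pi/(n+3)$ and $4\pi/(n+2)$.
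\end{para}

\begin{para}
Besides \cite{F1}, the Hodge theoretic input is the mixed Hodge--Riemann relations, which Cattani \cite{Ca} deduced from the descent lemma of \cite{CKS}. Up to a scalar, $N(c)=A+e^{\ii\theta}B$ with $A,B$ in the monodromy cone. To a vector killed by $N(c)^l$ we attach a family of vectors indexed by lattice points of a plane region. Linear relations among them give one inequality at each point, and the Hodge--Riemann relations give an inequality in the opposite direction on each elementary square. A suitable weighted sum of these inequalities forces the vector to vanish. The choice of weights imitates the classical use of a positive supersolution to bound a first eigenvalue.

A scalar precedent is Schoenberg's theorem \cite{Sb}, by which a polynomial of degree $e$ with positive log-concave coefficients has no zero with $|\arg z|<2\pi/(e+1)$. For Gorenstein algebras with two generators, the link between such positivity of coefficients and the Hodge--Riemann relations is established in \cite{MMSW}. Neither result is used below.
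\end{para}

\begin{para}
Section \ref{s2} derives the inequality on a square. Section \ref{s3} constructs the family of vectors, and Section \ref{s4} the weights. Section \ref{s5} describes the extremal degeneration. The main theorems are proved in Section \ref{s6}.
\end{para}

\subsection*{Notation}

\begin{para}
An open sector of angle $\vartheta$ is a set $\{\rho e^{\ii\psi};\ \rho>0,\ \psi_0<\psi<\psi_0+\vartheta\}$. Hermitian forms are linear in the first variable, and $R(\xi)$ stands for $R(\xi,\xi)$. We put $[u]_p=u(u-1)\cdots(u-p+1)$. Monodromy weight filtrations are centered at $0$.
\end{para}

\section{Preliminaries}\label{s2}

\begin{defn}
A \emph{Hodge--Lefschetz module} is a finite dimensional real vector space $V=\bigoplus_jV_j$ with the following data: a Hodge structure of weight $w+j$ on each $V_j$; a nondegenerate $(-1)^w$-symmetric form $Q$ pairing the Hodge structures $V_j$ and $V_{-j}$; and commuting $Q$-skew endomorphisms $N_1,\dots,N_k$ of type $(-1,-1)$. For all $c\in\bR_{>0}^k$ and $j\ge0$ we require that $N(c)^j:V_j\to V_{-j}$ be bijective and that $Q(\cdot,N(c)^j\cdot)$ polarize $V_j\cap\kernel N(c)^{j+1}$.

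We say that $V$ has \emph{level at most $n$} if $V_j=0$ for $|j|>n$. Complexifications are denoted by the same letters. We put $\langle x,y\rangle=Q(Cx,\bar y)$, where $C$ is the Weil operator. Each $N_j$ is skew for this pairing.
\end{defn}

\begin{para}\label{facts}
We use two known results.
\begin{enumerate}
\item[(a)] If $(H,N_1,\dots,N_k,F)$ is a polarized nilpotent orbit and $W$ is the monodromy weight filtration of $\sum N_j$, then $\gr^WH$ is a Hodge--Lefschetz module (\cite{Sc}, \cite{CK}; see \cite[Theorem 3.1]{Ca}).
\item[(b)] Let $A,B$ be linear combinations of $N_1,\dots,N_k$ with positive coefficients, and let $a,b\ge0$. Then $A^aB^b:V_{a+b}\to V_{-a-b}$ is bijective. The Hermitian form $q_{a,b}(x,y)=\langle x,A^aB^by\rangle$ on $V_{a+b}$ is positive definite on the kernel of $A^{a+1}B^b$ and on the kernel of $A^aB^{b+1}$ (\cite[Corollary 3.4, Theorems 4.2 and 4.4]{Ca}).
\end{enumerate}
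In this section and the next we fix $V$, $A$ and $B$ as in (b).
\end{para}

\begin{defn}
We define a Hermitian form on $V_{-a-b}$ by
\[
R_{a,b}(\xi,\xi')=\langle(A^aB^b)^{-1}\xi,\xi'\rangle .
\]
Suppose that a vector $\xi_\sigma\in V_{1-a-b}$ is given for each $\sigma=(a,b)\in\bZ_{>0}^2$. We put
\[
\Phi_\sigma=R_{a-1,b}(\xi_\sigma)+R_{a+1,b}(A\xi_\sigma),\qquad
\Psi_\sigma=R_{a,b-1}(\xi_\sigma)+R_{a,b+1}(B\xi_\sigma).
\]
Two points are \emph{adjacent} if they differ by $(\pm1,\pm1)$. For adjacent points we define $\kappa_{\sigma\tau}=\kappa_{\tau\sigma}$ by
\[
\kappa_{\sigma\tau}=
\begin{cases}
|R_{a+1,b}(A\xi_\sigma,\xi_\tau)-R_{a,b+1}(B\xi_\sigma,\xi_\tau)|&\text{if }\tau=(a+1,b+1),\\
|R_{a-1,b}(\xi_\sigma,\xi_\tau)+R_{a,b+1}(B\xi_\sigma,A\xi_\tau)|&\text{if }\tau=(a-1,b+1).
\end{cases}
\]
\end{defn}

\begin{lem}\label{square}
The numbers $\Phi_\sigma$ and $\Psi_\sigma$ are nonnegative. Let $a,b\ge1$, let $\sigma$ be one of the points $(a\pm1,b)$, and let $\tau$ run over $(a,b\pm1)$; points with a zero coordinate are omitted. Then
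\[
2\sum_\tau\lambda_\sigma\lambda_\tau\kappa_{\sigma\tau}\le
\lambda_\sigma^2\Psi_\sigma+\sum_\tau\lambda_\tau^2\Phi_\tau
\]
for all $\lambda_\sigma,\lambda_\tau\ge0$.
\end{lem}

\begin{proof}
For $a,b\ge0$ and $x\in V_{a+b}$, put $x'=(A^{a+2}B^b)^{-1}A^{a+1}B^bx$. Then $x-Ax'$ is killed by $A^{a+1}B^b$, so it is $q_{a,b}$-orthogonal to $Ax'$. Since $q_{a,b}(Ax')=-q_{a+2,b}(x')$, we get
\begin{equation}\label{prim}
q_{a,b}(x)+R_{a+2,b}(A^{a+1}B^bx)=q_{a,b}(x-Ax')\ge0 .
\end{equation}
This gives $\Phi_\sigma\ge0$, and $\Psi_\sigma\ge0$ follows by symmetry.

Now let $\xi_1,\xi_2,\xi_3,\xi_4$ be arbitrary scalar multiples of the vectors at $(a-1,b)$, $(a+1,b)$, $(a,b-1)$, $(a,b+1)$ respectively. Put $y=(A^aB^b)^{-1}(\xi_2-A\xi_1)$. Apply \eqref{prim}, with the indices $(a-1,b-1)$ and $(a-1,b+1)$ respectively, to
\[
By+(A^{a-1}B^{b-1})^{-1}(\xi_1+\xi_3)\quad\text{and}\quad
y+(A^{a-1}B^{b+1})^{-1}(\xi_4+B\xi_1).
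\]
In the sum of the two inequalities, the terms $q_{a-1,b-1}(By)$ and $q_{a-1,b+1}(y)$ cancel. What remains is
\begin{multline*}
R_{a-1,b-1}(\xi_1+\xi_3)+R_{a+1,b-1}(\xi_2+A\xi_3)+R_{a-1,b+1}(\xi_4+B\xi_1)\\
+R_{a+1,b+1}(B\xi_2+A\xi_4)+2\re R_{a,b}(\xi_2-A\xi_1,\xi_4-B\xi_3)\ge0 .
\end{multline*}
The left side is a Hermitian form in the four scalars. Its diagonal entries are $\Psi_{(a\pm1,b)}$ and $\Phi_{(a,b\pm1)}$. The entry between adjacent points $\sigma,\tau$ has modulus $\kappa_{\sigma\tau}$, and there is no cross term between $\xi_3$ and $\xi_4$. Take $\xi_1$ or $\xi_2$ to be zero, and choose the arguments of the scalars in $\xi_3$ and $\xi_4$ so that both cross terms equal minus their moduli.
\end{proof}

\section{Construction of the vectors $\xi_\sigma$}\label{s3}

\begin{para}\label{sit}
Let $1\le l\le n$ with $l\equiv n\bmod2$, let $\theta\ge0$, and put $z=-e^{\ii\theta}$. Throughout this section $v\in V_l$ is a vector such that
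\[
(A-zB)^lv=0,\qquad \bC[A,B]v\subset\bigoplus_{j\ge-n}V_j .
\]
We set
\begin{align*}
\Sigma(n)&=\{(a,b)\in\bZ_{>0}^2;\ a+b\le n+1,\ a+b\equiv n+1\bmod 2\},\\
\Sigma(n,l)&=\{(a,b)\in\Sigma(n);\ |a-b|<l<a+b\}.
\end{align*}
To $\sigma=(a,b)\in\Sigma(n,l)$ we attach the integers
\[
d=\frac{a+b+l-1}2,\qquad p=\frac{l+1+a-b}2,\qquad q=\frac{l+1-a+b}2 .
\]
They satisfy $p,q\ge1$, $\ a+q=b+p=d+1$ and $a-p=b-q=d-l\ge0$.
\end{para}

\begin{defn}
For $\sigma\in\Sigma(n,l)$ we put
\begin{equation}\label{xi}
\xi_\sigma=\sum_{i=0}^{p-1}\Bigl(\res_{u=i}\frac1{[u]_p[d-u]_q}\Bigr)A^i(zB)^{d-i}v\ \in V_{1-a-b},
\end{equation}
and we put $\xi_\sigma=0$ for all other $\sigma$. We also set
\[
\eta_\sigma=(d-l)\,\xi_{a-1,b-1}\ \text{ if }d>l,\qquad
\eta_\sigma=\frac{A^{a-1}(zB)^{b-1}v}{(a-1)!\,(b-1)!}\ \text{ if }d=l .
\]
\end{defn}

\begin{lem}\label{rel}
For $\sigma=(a,b)\in\Sigma(n,l)$ we have
\begin{align*}
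b\,\xi_\sigma&=zB\eta_\sigma-q\,\xi_{a-1,b+1},&
bA\xi_\sigma&=(d+1)\xi_{a+1,b+1}+pzB\xi_{a+1,b-1},\\
a\,\xi_\sigma&=A\eta_\sigma-p\,\xi_{a+1,b-1},&
azB\xi_\sigma&=(d+1)\xi_{a+1,b+1}+qA\xi_{a-1,b+1}.
\end{align*}
\end{lem}

\begin{proof}
Formula \eqref{xi} remains valid at the points outside $\Sigma(n,l)$ which occur here. Indeed, for $p=0$ the sum is empty; for $q=0$ it equals $(A-zB)^l(zB)^{d-l}v/l!=0$; and for $a+b=n+3$ it vanishes by the assumption on $v$.

Multiplying a sum of the form \eqref{xi} by $zB$ does not change the rational function in it, and multiplying by $A$ replaces $u$ by $u-1$. For $d>l$, the two relations on the left therefore follow from
\[
b=\frac{(d-l)(d-u)-q(u-p+1)}{a-1-u},\qquad a=\frac{(d-l)u-p(a-u)}{u-p}.
\]
One divides by $[u]_p[d-u]_q$ and takes residues at $0,\dots,p-1$ and at $0,\dots,p$ respectively; note that $a>p$. For $d\ge l$, the two relations on the right follow from
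\[
\frac{bu-p(d+1-u)}{u-p}=d+1=\frac{a(d+1-u)-qu}{a-u}.
\]
Here one divides by $[u]_p[d+1-u]_q$ and takes residues at $0,\dots,p$ and at $0,\dots,p-1$ respectively.

Finally, for $d=l$ we have $p=a$, $q=b$ and
\[
\xi_\sigma=\sum_{i<a}\frac{(-1)^{a-1-i}}{i!\,(l-i)!}A^i(zB)^{l-i}v,
\]
which gives the relations on the left directly.
\end{proof}

\begin{para}
For $\sigma\in\Sigma(n,l)$ put $\mu_\sigma=d!\,(p-1)!\,(q-1)!/(d-l)!$. Define $\gamma_{\sigma\tau}$ to be $d+1$, $d-l$, $q$ or $p$ according as $\tau-\sigma$ is $(1,1)$, $(-1,-1)$, $(-1,1)$ or $(1,-1)$. For adjacent $\sigma,\tau\in\Sigma(n,l)$ we have $\mu_\sigma\gamma_{\sigma\tau}=\mu_\tau\gamma_{\tau\sigma}$. Hence
\[
k_{\sigma\tau}=\mu_\sigma\gamma_{\sigma\tau}\kappa_{\sigma\tau}
\]
is symmetric in $\sigma$ and $\tau$.
\end{para}

\begin{lem}\label{point}
For $\sigma=(a,b)\in\Sigma(n,l)$ we have
\[
\mu_\sigma\,|b\Phi_\sigma+e^{\ii\theta}a\Psi_\sigma|\le\sum_\tau k_{\sigma\tau},
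\]
where $\tau$ runs over the points of $\Sigma(n,l)$ adjacent to $\sigma$.
\end{lem}

\begin{proof}
Substitute Lemma \ref{rel} in the first variable of the four forms which define $\Phi_\sigma$ and $\Psi_\sigma$. We obtain
\begin{align*}
b\Phi_\sigma-za\Psi_\sigma
={}&z\bigl(R_{a-1,b}(B\eta_\sigma,\xi_\sigma)-R_{a,b-1}(A\eta_\sigma,\xi_\sigma)\bigr)\\
&+(d+1)\bigl(R_{a+1,b}(\xi_{a+1,b+1},A\xi_\sigma)-R_{a,b+1}(\xi_{a+1,b+1},B\xi_\sigma)\bigr)\\
&-q\bigl(R_{a-1,b}(\xi_{a-1,b+1},\xi_\sigma)+R_{a,b+1}(A\xi_{a-1,b+1},B\xi_\sigma)\bigr)\\
&+pz\bigl(R_{a,b-1}(\xi_{a+1,b-1},\xi_\sigma)+R_{a+1,b}(B\xi_{a+1,b-1},A\xi_\sigma)\bigr).
\end{align*}
If $d=l$ the first line vanishes, because its two terms are the same multiple of $\langle v,\xi_\sigma\rangle$. In all other cases each line has modulus $\gamma_{\sigma\tau}\kappa_{\sigma\tau}$ for the corresponding $\tau$, and it is zero if $\tau\notin\Sigma(n,l)$.
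\end{proof}

\begin{defn}
Let $\Sigma\subset\Sigma(n)$. A \emph{system of weights of angle $\vartheta$} on $\Sigma$ consists of numbers $\alpha_\sigma^\pm,\beta_\sigma^\pm\ge0$ for $\sigma\in\Sigma$, satisfying the following conditions for $\sigma=(a,b)$ and $\tau$ in $\Sigma$.
\begin{itemize}
\item[(W1)] $\sqrt{\alpha^+_\sigma\beta^-_\tau}+\sqrt{\beta^+_\sigma\alpha^-_\tau}\ge1$ if $\tau=(a+1,b+1)$.
\item[(W2)] $\sqrt{\alpha^-_\sigma\beta^-_\tau}+\sqrt{\beta^+_\sigma\alpha^+_\tau}\ge1$ if $\tau=(a-1,b+1)$.
\item[(W3)] The numbers
\[
\alpha_\sigma=\frac{(a+1)\alpha^+_\sigma+(a-1)\alpha^-_\sigma}a,\qquad
\beta_\sigma=\frac{(b+1)\beta^+_\sigma+(b-1)\beta^-_\sigma}b
\]
are less than $1$, and $\arccos\alpha_\sigma+\arccos\beta_\sigma\ge\vartheta$.
\end{itemize}
\end{defn}

\begin{prop}\label{vanish}
In the situation of \ref{sit}, suppose that $\Sigma(n,l)$ carries a system of weights of angle $\vartheta>\theta$. Then $v=0$.
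\end{prop}

\begin{proof}
Fix $a,b\ge1$ with $a+b\equiv n\bmod2$. Let $\sigma$ run over the points $(a\pm1,b)$, and $\tau$ over the points $(a,b\pm1)$, which lie in $\Sigma(n,l)$. If there is such a point, then $|a-b|\le l\le a+b$. The product $\gamma_{\sigma\tau}\gamma_{\tau\sigma}$ equals $((a+b)^2-l^2)/4$ if $\tau-\sigma=\pm(1,1)$, and $(l^2-(a-b)^2)/4$ otherwise. Hence $\sum_\sigma\gamma_{\sigma\tau}\gamma_{\tau\sigma}\le ab$ for each $\tau$.

Put $w_\sigma=\alpha^\mp_\sigma$ for $\sigma=(a\pm1,b)$, and $w_\tau=\beta^\mp_\tau$ for $\tau=(a,b\pm1)$. Apply Lemma \ref{square} with
\[
\lambda_\sigma^2=a\,w_\sigma\mu_\sigma,\qquad
\lambda_\tau^2=\gamma_{\sigma\tau}\gamma_{\tau\sigma}w_\tau\mu_\tau/a,
\]
and sum over $\sigma$. This gives
\[
2\sum_{\sigma,\tau}\sqrt{w_\sigma w_\tau}\,k_{\sigma\tau}\le
a\sum_\sigma w_\sigma\mu_\sigma\Psi_\sigma+b\sum_\tau w_\tau\mu_\tau\Phi_\tau .
\]
Now sum over all $(a,b)$. Each adjacent pair occurs for exactly two values of $(a,b)$, and its two coefficients $\sqrt{w_\sigma w_\tau}$ are the two terms of (W1) or (W2). Together with Lemma \ref{point}, and writing $\sigma=(a,b)$ again, we get
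\[
\sum_{\sigma\in\Sigma(n,l)}\mu_\sigma|b\Phi_\sigma+e^{\ii\theta}a\Psi_\sigma|\le
\sum_{\sigma\in\Sigma(n,l)}\mu_\sigma(\alpha_\sigma a\Psi_\sigma+\beta_\sigma b\Phi_\sigma).
\]
For each $\sigma$, write $\theta=\theta_1+\theta_2$ with $0\le\theta_1<\arccos\alpha_\sigma$ and $0\le\theta_2<\arccos\beta_\sigma$. The modulus on the left is at least $a\Psi_\sigma\cos\theta_1+b\Phi_\sigma\cos\theta_2$. It follows that $\Phi_\sigma=\Psi_\sigma=0$ for all $\sigma$.

Suppose that $v\ne0$. Then $B^lv\ne0$. Let $d\ge l$ be maximal with $B^dv\neq0$. The point $\sigma=(d-l+1,d)$ lies in $\Sigma(n,l)$ and has $p=1$, so $\xi_\sigma$ is a nonzero multiple of $B^dv$. Since $B\xi_\sigma=0$, we have $\Psi_\sigma>0$ by \ref{facts}(b), a contradiction.
\end{proof}

\section{Systems of weights}\label{s4}

\begin{para}\label{zeta}
Let $n\ge5$, $h=(n+3)/2$ and $\phi=\pi/h$. For $|s|<h$ put
\[
\zeta(s)=\frac{1-s\tan\phi\cot s\phi}{s^2-1}=\sum_{j\ge1}\frac{\epsilon_j}{j^2h^2-s^2},\qquad
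\epsilon_j=\frac{2\tan\phi}\phi\cdot\frac{j^2h^2}{j^2h^2-1}.
\]
The series comes from the partial fraction expansion of the cotangent. We have $\epsilon_1\ge\epsilon_j>2$, so $\zeta$ is even, positive, and increasing in $|s|$. With $G(s)=\sin(s\phi)/s$ we have
\[
g^\pm(s):=1+(1\mp s)\zeta(s)=\frac{G(s\pm1)}{G(s)\cos\phi}.
\]
Hence $g^\pm(s)>0$ for $|s|<h-1$, and
\begin{equation}\label{ric}
g^+(s)g^-(s+1)\cos^2\phi=1,\qquad g^+(h-1)=0,\qquad\zeta(h-1)=\frac1{h-2}.
\end{equation}
Finally put
\begin{align*}
\Gamma(s,t)&=\frac{(s+t+1)g^+(s)g^+(t)+(s+t-1)g^-(s)g^-(t)}{2(s+t)}\\
&=1+\frac{s\zeta(t)+t\zeta(s)}{s+t}+st\,\zeta(s)\zeta(t).
\end{align*}
Then $\Gamma(s,t)=\Gamma(t,s)=\Gamma(-s,-t)$.
\end{para}

\begin{lem}\label{est}
Let $s,t\in h+\bZ$ satisfy $-\frac12\le s\le h-2$, $\ 0\le t\le h-2$ and $t\ne s,s+1$. Then
\begin{equation}\label{key}
g^+(t)\,\Gamma(s,t)\Gamma(s+1,-t)+g^-(t)\,\Gamma(s,-t)\Gamma(s+1,t)\le2(1+\zeta(t))^3 .
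\end{equation}
\end{lem}

\begin{proof}
Write $P=\zeta(s)$, $P'=\zeta(s+1)$ and $T=\zeta(t)$. Put
\[
\delta=\frac{P-T}{s^2-t^2}=\sum_j\frac{\epsilon_j}{(j^2h^2-s^2)(j^2h^2-t^2)},
\]
and define $\delta'$ in the same way with $s+1$ in place of $s$. Then $g^\pm(t)=1+T\mp tT$ and $\Gamma(s,\pm t)=1+T-t^2\delta\pm st(\delta+PT)$. On expanding, the right side of \eqref{key} minus the left side becomes
\[
2t^2(1+T)\,(\delta+\delta'-T^2\Theta+\Xi),
\]
where
\begin{align*}
\Theta={}&(s+1)P'-sP-s(s+1)PP',\\
\Xi={}&T\bigl[(s+1)\delta-s\delta'+s(s+1)(P'\delta+P\delta')\bigr]+\bigl(s(s+1)-t^2\bigr)\delta\delta'\\
&+\frac{t^2T}{1+T}\bigl[\delta\delta'+T((s+1)P'\delta-sP\delta')\bigr].
\end{align*}

We first show that $\Xi\ge0$. Let $s\ge0$. The series give
\[
1\le\frac{\delta'}\delta\le1+\frac{2s+1}{h^2-(s+1)^2}\le1+(s+1)P',\qquad
(s+1)\delta'\le\frac{(s+1)P'}{h^2-t^2}\le P'.
\]
Thus $(s+1)\delta-s\delta'\ge\delta-s(s+1)P'\delta$, and the first term of $\Xi$ is at least $T\delta+s(s+1)TP\delta'$. The second term is at least $-T\delta$, because
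\[
(t^2-s(s+1))\delta'=T-P'+(s+1)\delta'\le T .
\]
For the third term, note that
\[
(s+1)P'\delta-sP\delta'\ge P\bigl((s+1)\delta-s\delta'\bigr)\ge-s(s+1)PP'\delta',
\]
and that $tT\le1$ and $tP'\le1$ by \eqref{ric}. So it is at least $-s(s+1)TP\delta'$, and $\Xi\ge0$. If $s=-\frac12$, then $P=P'$ and $\delta=\delta'\le P$. The third term is then nonnegative, and the first two add up to $\delta(P-TP/2-\delta/2)\ge0$.

Next let $n\ge6$. We show that $T^2\Theta\le\delta+\delta'$. The series give
\[
\delta,\delta'\ge\frac{\epsilon_1}{h^2(h^2-t^2)},\qquad T\le\frac{\pi^2}6\cdot\frac{\epsilon_1}{h^2-t^2},
\]
so it suffices to prove $Th^2\Theta\le12/\pi^2$. The first identity of \eqref{ric} says that $\Theta=\tan^2\phi-P-P'-2PP'$, which decreases for $s\ge0$. Evaluating at $s=0$ and $s=-\frac12$, we find
\[
\Theta\le\Theta_0:=\max\bigl\{\zeta(1),\ \zeta(\tfrac12)+\tfrac14\zeta(\tfrac12)^2\bigr\}.
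\]
By the series, $\zeta(h-2)$ and $h^2\Theta_0$ are decreasing functions of $h$. For $h=9/2$ we have $\zeta(\frac12)<0.2037$, $\zeta(1)<0.209$ and $\zeta(\frac52)<0.261$. Therefore $Th^2\Theta<0.261\cdot4.34<12/\pi^2$.

Finally let $n=5$. The pairs with $t\ne0$ are $(s,t)=(2,1)$ and $(0,2)$. The values of $\zeta$ at $0,1,2,3$ are $\frac4\pi-1$, $\frac\pi4-\frac12$, $\frac13$, $\frac12$. For $(2,1)$ we get $\Theta=-\frac16<0$. For $(0,2)$ we get $\delta+\delta'>0.031$, $\ T^2\Theta<0.032$ and $\Xi\ge T\delta-4\delta\delta'>0.004$.
\end{proof}

\begin{prop}\label{weights}
For every $n\ge1$, the set $\Sigma(n)$ carries a system of weights of angle $4\pi/(n+3)$.
\end{prop}

\begin{proof}
First let $n\ge5$. For $\sigma=(a,b)$ put $s=(a+b)/2\le h-1$ and $t=(a-b)/2$, so that $|t|\le s-1$. Set
\[
\alpha_\sigma^\pm=\frac{g^\pm(s)g^\pm(t)\cos\phi}{2\Gamma(s,t)},\qquad
\beta_\sigma^\pm=\frac{g^\pm(s)g^\mp(t)\cos\phi}{2\Gamma(s,-t)}.
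\]
The first denominator is positive except at $(1,n)$, and the second except at $(n,1)$. In these two cases we take the weights concerned to be $0$. Then $\alpha_\sigma,\beta_\sigma\le\cos\phi$, which gives (W3).

By \eqref{ric}, condition (W1) reads
\begin{equation}\label{I}
\frac{g^+(t)}{\sqrt{\Gamma(s,t)\Gamma(s+1,-t)}}+\frac{g^-(t)}{\sqrt{\Gamma(s,-t)\Gamma(s+1,t)}}\ge2 .
\end{equation}
For $a+b<n+1$, condition (W2) is the same inequality with $(s,t)$ replaced by $(t-1,s)$. Inequality \eqref{I} is unchanged under $t\mapsto-t$ and under $s\mapsto-1-s$, so in both cases we may assume that $(s,t)$ is as in Lemma \ref{est}. As $g^+(t)+g^-(t)=2(1+\zeta(t))$, it then follows from \eqref{key} and the convexity of $x\mapsto x^{-1/2}$.

For $a+b=n+1$, condition (W2) reads $\rho\cos\phi\ge1$, where
\begin{equation}\label{rho}
\rho^2=\frac{a(b+1)}{(a-1)b}=1+\frac{a+b}{(a-1)b}\ge\Bigl(1+\frac2n\Bigr)^2 .
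\end{equation}
For $n\ge6$ we have $\pi^2(n+2)\le(n+3)^2$, hence $\cos\phi\ge1-\phi^2/2\ge n/(n+2)$. For $n=5$ we have $(a-1)b\le6$, hence $\rho^2\ge2=1/\cos^2\phi$.

For $n\le4$ we use the following table. It is extended to $a<b$ by exchanging $a$ with $b$ and $\alpha^\pm$ with $\beta^\pm$.
\[
\begin{array}{c|c|cccc|cc}
n&\sigma&\alpha^+&\alpha^-&\beta^+&\beta^-&\alpha_\sigma&\beta_\sigma\\\hline
1&(1,1)&0&0&0&0&0&0\\\hline
2&(2,1)&0&1&0&0&1/2&0\\\hline
3&(1,1)&1/4&0&1/4&0&1/2&1/2\\
&(2,2)&0&1&0&1&1/2&1/2\\
&(3,1)&0&1&0&0&2/3&0\\\hline
4&(2,1)&2/9&3/4&1/4&0&17/24&1/2\\
&(3,2)&0&1&0&9/8&2/3&9/16\\
&(4,1)&0&1&0&0&3/4&0
\end{array}
\]
Conditions (W1) and (W2) are checked by inspection. For $n=1,2,3,4$, the sums $\arccos\alpha_\sigma+\arccos\beta_\sigma$ are at least $180^\circ$, $150^\circ$, $120^\circ$, $103^\circ$ respectively, which gives (W3).
\end{proof}

\begin{defn}
For $1\le l\le n$, let $\vartheta(n,l)$ be the solution of
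\[
\tan\frac\vartheta4\,\tan\frac{(n-l+2)\vartheta}4=\frac2{n+1},\qquad 0<\vartheta<\frac{2\pi}{n-l+2}.
\]
It is decreasing in $n$. If $n\to\infty$ with $n-l$ fixed, then $\vartheta(n,l)^2\sim32/((n-l+2)n)$.
\end{defn}

\begin{prop}\label{weights2}
If $l\equiv n\bmod 2$, then $\Sigma(n,l)$ carries a system of weights of angle $\vartheta(n,l)$.
\end{prop}

\begin{proof}
Put $\phi=\vartheta(n,l)/2$ and $M=(n-l+2)/2$. For $\sigma=(a,b)$ put $j=(n+3-a-b)/2$, so that $1\le j\le M$. Set
\[
u^\pm=\frac{\sin(j\mp1)\phi}{\sin j\phi}=\cos\phi\mp\sin\phi\cot j\phi,\qquad
\alpha^\pm_\sigma=\frac{a\,u^\pm}{2(a\pm1)},\qquad\beta^\pm_\sigma=\frac{b\,u^\pm}{2(b\pm1)},
\]
where a weight with zero denominator is replaced by $0$. Then $\alpha_\sigma,\beta_\sigma\le\cos\phi$. The two terms in (W1) have product $1/4$, so (W1) holds. The bound \eqref{rho} holds for all $a+b\le n+1$, and it gives $(\rho-\rho^{-1})/2\ge2/(n+1)$. Hence the left side of (W2) is
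\[
\frac{u^-\rho+u^+\rho^{-1}}2\ge\cos\phi+\frac{2\sin\phi\cot M\phi}{n+1}
=\cos\phi+\sin\phi\tan\frac\phi2=1 .\qedhere
\]
\end{proof}

\section{A degeneration in two variables}\label{s5}

\begin{para}\label{family}
Let $e\ge1$ and $n=2e-1$. On $\bP^{2e+1}$, with coordinates $x_0,\dots,x_e,y_0,\dots,y_e$, put
\[
\ell=\sum x_i+\sum y_i,\qquad t_1=\frac{x_0\cdots x_e}{\ell^{e+1}},\qquad t_2=\frac{y_0\cdots y_e}{\ell^{e+1}}.
\]
The hyperplanes $x_i=0$, $y_i=0$ and $\ell=0$ form a simple normal crossing divisor.

We resolve first $t_1$ and then $t_2$, treating their zero components $Z$ one at a time. As long as $Z$ meets a polar component, we blow up their intersection. This separates the two, and the pole order along the exceptional divisor is smaller by one, so the process stops. Neither function acquires a new zero component.

We obtain a morphism $(t_1,t_2)$ from a projective manifold to $\bP^1\times\bP^1$. Near any point over $(0,0)$, the functions $t_1$ and $t_2$ are products of disjoint sets of local coordinates, and the other boundary components are given by further coordinates. So over a small bidisc we get a projective semistable morphism $f:X\to\Delta^2$ of relative dimension $n$, whose horizontal boundary has relative normal crossings. Each of $D_1$ and $D_2$ has $e+1$ components. For $t_1t_2\ne0$, the complement of the boundary in the fiber $X_t$ is
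\[
X_t^\circ=\Bigl\{(x,y)\in(\bC^*)^{2e+2};\ \prod x_i=t_1,\ \prod y_i=t_2,\ \sum x_i+\sum y_i=1\Bigr\}.
\]
This is Batyrev's mirror family for the anticanonical hypersurfaces of $\bP^e\times\bP^e$.
\end{para}

\begin{rmk}\label{nilp}
For any $f$ as in \ref{setting}, if at most $r$ components of $D_j$ pass through each point, then $N_j^r=0$. Indeed, $N_j$ is induced by a map raising the index $q_j$ of the summands $B_I(f)^{p,q}$ of $sB_I(f)$ by one, and these summands vanish for $q_j\ge r$ (\cite[Definitions 4.3 and 5.11]{F1}).
\end{rmk}

\begin{prop}\label{example}
For the morphism of \ref{family}, put $I=\{1,2\}$, $L=L(I)$ and $\omega=\exp(2\pi\ii/(e+1))$. Then
\[
N_1+\omega N_2:\gr_1^L\cH^n_I\longrightarrow\gr_{-1}^L\cH^n_I
\]
is not injective.
\end{prop}

\begin{proof}
We first check that $\gr^L_n\cH^n_I\ne0$. Let $\Omega$ be the top-degree form on $\bP^{2e+1}$ with logarithmic poles along the coordinate hyperplanes. Each center of blowing up lies in only one of its polar components, so $\Omega$ is a section of $\Omega_X^{n+2}(\log D)$. It defines a cocycle in $B_I(f)^{n,0}$. By \cite[Lemma 4.7]{F1}, $L_n$ is all of $sB_I(f)$, and the residue map identifies $\gr_n^LsB_I(f)$ with a sum of skyscraper sheaves in degree $n$, at the points where $n+2$ components of $D$ meet. The residue of $\Omega$ at $(1:0:\dots:0)$ is nonzero. Hence its class does not lie in $L_{n-1}\cH^n_I$.

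Let $U_t$ be the image of $H^n(X_t)\to H^n(X_t^\circ)$, that is, the weight $n$ part of $H^n(X_t^\circ)$. The $U_t$ form a quotient, and hence a direct summand, of the polarizable variation $H^n(X_t)$. Let $V\subset\gr^L\cH^n_I$ be the corresponding summand. It is a Hodge--Lefschetz module by \cite[Theorem 9.3]{F1} and \ref{facts}(a), after multiplying $N_1$ and $N_2$ by a common constant. The complementary variation has no part of type $(n,0)$, so $V_n\ne0$.

Now $X^\circ_t$ is a nondegenerate hypersurface in a torus of dimension $2e$. By \cite{DK} and \cite{Ba}, for $p<n$ the dimension of $\gr_F^pH^n(X_t^\circ)$ is the coefficient of $u^{2e-p}$ in the numerator of the Ehrhart series of its Newton polytope. The fan of $\bP^e\times\bP^e$ triangulates this polytope unimodularly, so the numerator is $(1+u+\dots+u^e)^2$. Taking $p=0$ and $p=e-1$, we obtain
\[
\dim V_{\pm n}=1,\qquad\dim V^{e-1,e-1}\le e .
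\]

Let $v$ span $V_n$. Since $N_1^{e+1}=N_2^{e+1}=0$ by Remark \ref{nilp}, we have
\[
0\ne(N_1+N_2)^nv=\binom ne\bigl(N_1^eN_2^{e-1}v+N_1^{e-1}N_2^ev\bigr).
\]
Exchanging $x$ and $y$ gives an involution of $V$ which interchanges $N_1$ and $N_2$ and acts on $V_{\pm n}$ by signs. So the two terms agree up to sign. As their sum is nonzero, they are equal and nonzero.

The $e+1$ vectors $N_1^iN_2^{e-i}v$ lie in $V^{e-1,e-1}$, so there is a nontrivial relation $\sum\lambda_iN_1^iN_2^{e-i}v=0$. Applying $N_1^{e-1-i}N_2^i$ gives $\lambda_i+\lambda_{i+1}=0$ for $0\le i<e$. The relation is therefore
\[
\prod_{j=1}^e(N_1+\omega^jN_2)\,v=0 .
\]
Thus $N_1+\omega N_2$ kills $v'=\prod_{j=2}^e(N_1+\omega^jN_2)v\in V_1$. Finally $v'\neq0$, because $N_2^ev'=N_1^{e-1}N_2^ev\ne0$.
\end{proof}

\section{Main result}\label{s6}

\begin{thm}\label{abstract}
Let $V$ be a Hodge--Lefschetz module of level at most $n$, let $1\le l\le n$, and let $c\in\bC^k$. Then $N(c)^l:V_l\to V_{-l}$ is bijective in each of the following cases.
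\begin{enumerate}
\item[\rm(1)] The $c_j$ lie in an open sector of angle $4\pi/(n+3)$.
\item[\rm(2)] The $c_j$ lie in an open sector of angle $\vartheta(n,l)$.
\item[\rm(3)] For some $j$ and some $r\ge2$ we have $N_j^r=0$, $c_j\ne0$, $|\arg c_j|<2\pi/r$, and $c_i>0$ for all $i\ne j$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $v\in V_l$ satisfy $N(c)^lv=0$. Since $\dim V_l=\dim V_{-l}$, it suffices to show that $v=0$.

In cases (1) and (2), the angle $\vartheta$ of the sector is at most $\pi$. The $c_j$ lie in a smaller open sector, with edges spanned by $\lambda$ and $\lambda e^{\ii\theta}$, where $0<\theta<\vartheta$. Hence $N(c)=\lambda(A+e^{\ii\theta}B)$ with $A,B$ as in \ref{facts}(b). If $n-l$ is odd we replace $n$ by $n-1$; this only increases the admissible angles, and $\bC[A,B]v$ still lies in degrees $\ge-n$. We are now in the situation of \ref{sit}. So $v=0$ by Proposition \ref{vanish}, together with Proposition \ref{weights} or Proposition \ref{weights2}.

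In case (3) we may assume $\arg c_j>0$, by complex conjugation. We use the standard device of tensoring with the cohomology $\bR[\eta]/(\eta^l)$ of $\bP^{l-1}$. The tensor product $V'$ is a Hodge--Lefschetz module for the operators $N_1,\dots,N_k,\eta$. The vector
\[
v'=\sum_{i=0}^{l-1}(-N(c))^iv\otimes\eta^{l-1-i}\in V'_1
\]
is killed by $N(c)+\eta=N'+c_jN_j$, where $N'=\eta+\sum_{i\ne j}c_iN_i$. Since $N_j^r=0$, every monomial of degree $r$ in $N'$ and $N_j$ kills $v'$. Write $N'+c_jN_j=\lambda(A+e^{\ii\theta}B)$, where $\theta<2\pi/r$ and $A,B$ are positive combinations of $N'$ and $N_j$. Then $v'$ is as in \ref{sit}, with $(n,l)$ replaced by $(2r-3,1)$. Propositions \ref{vanish} and \ref{weights} give $v'=0$, hence $v=0$.
\end{proof}

\begin{thm}\label{main}
Let $f:X\to Y=\Delta^k\times S$ be a proper semistable morphism from a K\"ahler manifold. Let $K\subset J\subset I\subset\{1,\dots,k\}$ and $c\in\bC^{J\setminus K}$. Let $m,n\in\bZ$ and $l\ge1$, and put $\nu=n-|m|$. If $l>\nu$, both sides of \eqref{map} vanish. If $l\le\nu$, then
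\[
N(c)^l:\ \gr^{L(J)}_{m+l}\gr^{L(K)}_m\cH^n_I\longrightarrow\gr^{L(J)}_{m-l}\gr^{L(K)}_m\cH^n_I
\]
is an isomorphism in each of the following cases.
\begin{enumerate}
\item[\rm(1)] The $c_j$ lie in an open sector of angle $4\pi/(\nu+3)$.
\item[\rm(2)] The $c_j$ lie in an open sector of angle $\vartheta(\nu,l)$.
\item[\rm(3)] For some $j\in J\setminus K$ and some $r\ge2$, at most $r$ components of $D_j$ pass through each point, $c_j\ne0$, $|\arg c_j|<2\pi/r$, and $c_i>0$ for all $i\ne j$.
\end{enumerate}
\end{thm}

\begin{proof}
All the sheaves $\gr^{L(J)}\gr^{L(K)}\cH^n_I$ are locally free by \cite[Proposition 7.6]{F1}. So their formation commutes with taking fibers, and we may work with the fiber $H$ of $\cH^n_I$ at a point of $Y[I]$. By \cite[Theorems 5.19 and 7.7, Proposition 7.12]{F1}, $H$ is a fiber of the canonical extension of the polarizable real variation $R^nf_*\bR$, and the $-N_j$ are its residues. Hence $H$ is isomorphic to the cohomology of a smooth fiber, in such a way that the $N_j$ become one and the same constant multiple of the logarithms of monodromy. We ignore this constant. By Schmid's theorem \cite[(4.12)]{Sc}, there is a filtration $F$ such that $(H,(N_j)_{j\in J},F)$ is a polarized nilpotent orbit.

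Put $N_K=\sum_{j\in K}N_j$. By \cite[Theorem 9.3]{F1}, $L(K)$ is the monodromy weight filtration of $N_K$. By the same theorem, the filtration induced by $L(J)$ on $\gr^{L(K)}_aH$, shifted by $a$, is the monodromy weight filtration of $\sum_{j\in J\setminus K}N_j$.

For $a\ge0$ let $P_a\subset\gr_a^{L(K)}H$ be the primitive part for $N_K$. If the imaginary parts of the $z_j$ are large, then $\exp(\sum_{j\in J\setminus K}z_jN_j)F$ generates a nilpotent orbit with $N_K$. By \cite[(6.16)]{Sc} it induces on $P_a$ a Hodge structure polarized by $Q(\cdot,N_K^a\cdot)$. Thus $P_a$ is a polarized nilpotent orbit for $(N_j)_{j\in J\setminus K}$. Its graded module is a Hodge--Lefschetz module by \ref{facts}(a), of level at most $n-a$ because $L(J)_nH=H$.

The Lefschetz decomposition $\gr_m^{L(K)}H\simeq\bigoplus_{i\ge0}P_{|m|+2i}$ commutes with the $N_j$ for $j\in J\setminus K$. Therefore $\bigoplus_l\gr^{L(J)}_{m+l}\gr_m^{L(K)}H$ is a direct sum of Hodge--Lefschetz modules of level at most $\nu$. The assertions follow from Theorem \ref{abstract} and Remark \ref{nilp}.
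\end{proof}

\begin{thm}\label{optimal}
In {\rm(1)} and {\rm(2)} below, take $K=\emptyset$ and $m=0$ in Theorem \ref{main}.
\begin{enumerate}
\item[\rm(1)] For odd $n$, the angle $4\pi/(n+3)$ cannot be increased, even for projective $f$ over $\Delta^2$. For even $n\ge2$, it cannot be increased beyond $4\pi/(n+2)$.
\item[\rm(2)] For every $r\ge2$, the bound $2\pi/r$ cannot be increased.
\item[\rm(3)] Let $n$ be odd and $c\in\bC^k$. Then $N(c)^l:V_l\to V_{-l}$ is bijective for all $l\ge0$ and all Hodge--Lefschetz modules $V$ of level at most $n$ if and only if the $c_j$ lie in an open sector of angle $4\pi/(n+3)$.
\end{enumerate}
\end{thm}

\begin{proof}
In Proposition \ref{example} we have $\arg\omega=2\pi/(e+1)=4\pi/(n+3)$, and $D_2$ has $e+1$ components. This proves (2), and (1) for odd $n$. For $n=2e$, take the product of that family with an elliptic curve and use the K\"unneth formula.

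The sufficiency in (3) is Theorem \ref{abstract}. Suppose that the $c_j$ lie in no open sector of angle $\arg\omega$. Then there are nonzero $a,b\in\bR_{\ge0}^k$ with $\sum b_jc_j=\omega\sum a_jc_j$. Indeed, if $0$ lies in the convex hull of the $c_j$ we can take $a=b$, and otherwise the $c_j$ span a closed sector of angle at least $\arg\omega$. Equip the module $V$ of Proposition \ref{example} with the operators $a_jN_1+b_jN_2$. It is again a Hodge--Lefschetz module of level $n$, and on it $N(c)$ is a multiple of $N_1+\omega N_2$, which is not injective on $V_1$.
\end{proof}

\begin{rmk}
Theorem \ref{abstract} applies equally to the projective semistable families over a log point of \cite{F2}, since they give nilpotent orbits by \cite[Theorem 1.4]{FN}. It also applies to the cohomology of a compact K\"ahler $n$-fold, with K\"ahler classes as the operators $N_j$.
\end{rmk}

\end{document}
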